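\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{construction}[thm]{Construction}
\newtheorem{setup}[thm]{Set-up}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\calO}{\mathcal{O}}
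\newcommand{\calH}{\mathcal{H}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\geo}{\mathrm{geo}}

\begin{document}

\title[Crystalline local systems of geometric origin]{Monodromy on $p$-adic arcs and crystalline local systems of geometric origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the local systems on a $p$-adic analytic space that are subquotients of the cohomology of an algebraic family. We show that a Zariski dense analytic arc, however small, carries all of the monodromy of the family in Hodge weights $\leq -2$. We prove a transcendence inequality for the periods of every subquotient, and show that a subquotient with non-minuscule monodromy determines its geometric origin up to an algebraic correspondence. As an application, we determine the sets of weights for which a crystalline local system on a disc with one geometric supersingular fiber is always of geometric origin near that fiber.
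\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$. Extending the work of Bhatt and Scholze \cite{BS}, Du--Liu--Moon--Shimizu \cite{DLMS} and Guo--Reinecke \cite{GR} classify the crystalline $\Z_p$-local systems on the generic fiber of a smooth formal $\calO_K$-scheme in terms of prismatic $F$-crystals. These local systems are modeled on the cohomology of smooth proper families, and the present article asks which of them actually occur there.

Over a number field, Liu and Zhu \cite{LZ} conjecture that a local system on an algebraic variety comes from geometry once a single fiber satisfies the conditions of Fontaine and Mazur. On a $p$-adic disc, Serre--Tate theory points the same way: every deformation of the $p$-divisible group of an abelian variety occurs in a family of abelian varieties. It occurs in many unrelated families, since for instance all ordinary residue discs of a modular curve carry the same local system up to unramified twists of its constituents. We will see that both phenomena disappear in higher weight.

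\begin{defn}\label{defn:geometric}
A \emph{cohomological local system} on a smooth $K$-variety $S$ is a finite direct sum of local systems $R^ig_*\Q_p(n)$, where $g\colon Y\to S$ is smooth and proper. A local system $\bL$ on a smooth rigid space $U$ over $K$ is \emph{geometric} if it is a subquotient of $f^*\bH$ for some analytic map $f\colon U\to S^\an$ and some cohomological local system $\bH$ on $S$. It is \emph{locally geometric} at a classical point $x$ if, after a finite extension of $K$, it is geometric on a neighborhood of a point above $x$.
\end{defn}

The subquotient is formed on $U$, not on $S$. On a small disc, $f^*\bH$ can have subobjects that bear no relation to the algebraic structure of $S$, and these have to be controlled.

By the \emph{weights} of a de Rham local system $\bL$ we mean the jumps of the filtration on $D_\dR(\bL)$, and we write $h^i(\bL)$ for the rank of $\gr^iD_\dR(\bL)$. Let $U$ be smooth and geometrically connected. The Lie algebra of the Zariski closure of the geometric monodromy of $\bL$ is again a de Rham local system $\fn(\bL)\subset\End(\bL)$. In contrast with the complex case, it is usually nonzero on arbitrarily small discs. For $\bH$ on $S$, we denote the analogous Lie algebra by $\fg(\bH)$. Our first result compares the two.

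\begin{thm}[Theorem~\ref{thm:monodromy}]\label{thm:intro-monodromy}
Let $\bH$ be a cohomological local system on $S$ and let $f\colon U\to S^\an$ have Zariski dense image. Then all weights of $f^*\fg(\bH)/\fn(f^*\bH)$ are $\geq -1$.
\end{thm}

For example, suppose that $\fg(\bH)$ is simple and has a weight $\leq -3$. Then on any Zariski dense arc where $\bH$ stays semisimple, the geometric monodromy is open in that of $S$ (Corollary~\ref{cor:semisimple}).

The main theorem is a constraint on geometric local systems that makes no reference to $S$. Let $\delta(\bL)$ be the dimension of the Zariski closure of the image of the period map of $\bL$, and let $\rho(\bL)$ be the generic rank of its derivative (\S~\ref{sec:period-maps}).

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro-main}
Every geometric local system $\bL$ on $U$ satisfies
\[
\delta(\bL)\;\geq\;\rho(\bL)+\sum_{i\leq -2}h^i(\fn(\bL)).
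\]
\end{thm}

Say that $\bL$ has \emph{minuscule monodromy} if all weights of $\fn(\bL)$ are $\geq -1$. This holds for Tate modules of $p$-divisible groups and for everything built from them by tensor operations. In all other cases the geometric origin of $\bL$ is rigid.

\begin{thm}[Theorem~\ref{thm:uniqueness}]\label{thm:intro-uniqueness}
For $i=1,2$, let $\bH_i$ be a cohomological local system on $S_i$ and let $f_i\colon U\to S_i^\an$ be an analytic map. Suppose that $f_1^*\bH_1$ and $f_2^*\bH_2$ have a common subquotient whose monodromy is not minuscule. Then, on the smooth locus of the Zariski closure of $(f_1,f_2)(U)$, the monodromy Lie algebras of $\bH_1$ and $\bH_2$ have a nonzero common direct summand as variations of $\Q$-Hodge structure. In particular, if $S_1$ and $S_2$ are curves, then $(f_1,f_2)(U)$ lies in an algebraic curve.
\end{thm}

Finally we return to the local form of the question of Liu and Zhu. Call a crystalline representation \emph{supersingular} if, for some integer $w$, its Frobenius satisfies $\varphi^{2m}=p^{mw}$ for all sufficiently divisible $m$. Such an isocrystal comes from elliptic curves, so the Frobenius eigenvalues cannot obstruct geometric origin.

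\begin{thm}[Theorem~\ref{thm:dichotomy}]\label{thm:intro-dichotomy}
For a finite set $\Sigma\subset\Z$, the following are equivalent.
\begin{enumerate}
\item For every $K$, every crystalline local system on a closed polydisc over $K$ with weights in $\Sigma$, whose fiber at the origin is supersingular and geometric, is locally geometric at the origin.
\item Either $\Sigma$ contains no two consecutive integers, or $\Sigma=\{a,a+1\}$ for some $a$.
\end{enumerate}
\end{thm}

The counterexamples are explicit, and they are not locally geometric at any point. One of them lives on a disc over $\Q_{p^2}$, has weights $\{0,1,2\}$, and has one and the same geometric representation as its fiber at every $\Q_{p^2}$-point (Example~\ref{eg:cubic}).

Let us explain the proofs. Let $Z$ be the Zariski closure of the period image of $f^*\bH$ in the flag variety of the monodromy group of $\bH$. The Ax--Schanuel theorem bounds the codimension of the preimage of $Z$ in $S$ from below, and Griffiths transversality bounds it from above. Together the two bounds force $Z$ to be generically transverse to the horizontal distribution (Proposition~\ref{prop:transversality}). For filtered connections alone, transversality does not pass to subquotients. Indeed, every rational plane curve is a projection of a rational normal curve, which is the period image of a symmetric power of the Legendre family. Here the \'etale side enters: $Z$ lies in the closure of one orbit of the geometric monodromy group of $U$ (Proposition~\ref{prop:orbit}). That group acts on every subquotient, and transversality descends along the resulting equivariant maps.

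\begin{rem}
The Ax--Schanuel theorem for period maps is due to Bakker and Tsimerman \cite{BT}; we use the form proved by Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. Transporting it to $p$-adic period maps through formal germs is an idea of Lawrence and Venkatesh \cite{LV}. That Griffiths transversality makes some of the equations of a Hodge locus redundant is classical. Baldi, Klingler and Ullmo \cite{BKU} use this to prove that Hodge loci are atypical in level at least three, and Corollary~\ref{cor:semisimple} is a $p$-adic counterpart of their result. Howe and Klevdal \cite{HK2,HK3} relate period maps to Tannakian groups for basic isocrystals. The constancy of the rational fibers in Example~\ref{eg:cubic} is close to the mechanism of their counterexample to a local Andr\'e--Oort statement \cite{HK3}. The local description in \S~\ref{sec:disc} is standard; compare Shimizu \cite{Shi}.
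\end{rem}

\begin{rem}
Our results fall short of a characterization of geometric local systems. Theorem~\ref{thm:intro-main} is only a necessary condition, and it is empty when $U$ is a point. The algebraicity of the family $Y\to S$ is also essential to the method, so smooth proper families of non-algebraic rigid spaces are not covered.
\end{rem}

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:review} reviews de Rham local systems and relates their period maps to geometric monodromy. Section~\ref{sec:main} proves the transversality statement in \S~\ref{sec:transversality} and deduces Theorems~\ref{thm:intro-monodromy}--\ref{thm:intro-uniqueness} in \S~\ref{sec:proofs}. Section~\ref{sec:crystalline} treats crystalline local systems on a polydisc and proves Theorem~\ref{thm:intro-dichotomy}.

\medskip
\noindent\textbf{Notation and conventions.}
The prime $p$ is arbitrary. We write $k$ for the residue field of $K$, $K_0=W(k)[p^{-1}]$, and $\sigma$ for the Frobenius of $K_0$. We fix an abstract embedding $\overline{K}\hookrightarrow\C$. A \emph{local system} is an \'etale isogeny $\Z_p$-local system, and $\pi_1$ is the profinite \'etale fundamental group. The functors $D_\dR$ and $D_\cris$ are covariant, so $\Q_p(-1)$ has weight $1$. Our weights are thus the negatives of the Hodge--Tate weights in \cite{DLMS}. By the K\"unneth formula and Poincar\'e duality, geometric local systems are stable under direct sums, tensor products, duals and subquotients.

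\section{De Rham local systems and their period maps}\label{sec:review}

Throughout this section, $U$ is a smooth geometrically connected rigid space over $K$.

\subsection{Review of de Rham local systems}

By \cite[Thm.~3.9]{LZ}, a local system on $U$ is de Rham if one classical fiber is. Moreover, $D_\dR$ is a tensor functor from de Rham local systems to filtered vector bundles with an integrable connection satisfying Griffiths transversality, and it commutes with pullback. Looking at classical fibers, we see that subquotients of de Rham local systems are de Rham, and that $D_\dR$ takes exact sequences to strictly exact sequences. Cohomological local systems are de Rham, and $D_\dR(R^ig_*\Q_p)$ is the analytified Gauss--Manin connection with its Hodge filtration \cite[Thm.~8.8]{Sch}.

Let $\pi_1^\geo(U)$ be the kernel of $\pi_1(U)\to G_K$. For a local system $\bL$, the Lie algebra of the Zariski closure of the image of $\pi_1^\geo(U)$ is normalized by $\pi_1(U)$. It therefore defines a sub-local system $\fn(\bL)\subset\End(\bL)$, which is unchanged by finite extensions of $K$. If $\bL$ is a subquotient of $\bL'$, there is a natural surjection $\fn(\bL')\to\fn(\bL)$. For $f\colon U\to S^\an$, we have $\fn(f^*\bH)\subset f^*\fg(\bH)$.

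\subsection{Period maps}\label{sec:period-maps}

Let $\bL$ be de Rham and let $x\in U(K)$. Put $R=\widehat{\calO}_{U,x}\cong K[\![t_1,\dots,t_d]\!]$, and write $\omega$ for the fiber of $D_\dR$ at $x$. The connection gives a functorial horizontal trivialization $D_\dR(\bL)\otimes R\cong\omega(\bL)\otimes_KR$. The Hodge filtration thereby becomes an $R$-point
\[
\Phi_\bL\colon\Spec R\longrightarrow\mathrm{Fl}(\omega(\bL))
\]
of a flag variety, the \emph{period map} at $x$. Let $F_\bL$ be its value at the closed point, and let $Z_\bL$ be the Zariski closure of its image. Since $R\otimes_K\C\to\C[\![t_1,\dots,t_d]\!]$ is injective, $Z_\bL$ is geometrically irreducible and its formation commutes with extension of scalars to $\C$. Set $\delta(\bL)=\dim Z_\bL$, and let $\rho(\bL)$ be the generic rank of $d\Phi_\bL$.

\begin{lem}\label{lem:independence}
The integers $\delta(\bL)$ and $\rho(\bL)$ do not depend on $x$.
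\end{lem}

\begin{proof}
The integer $\rho(\bL)$ is the generic rank of the Kodaira--Spencer map, a map of vector bundles on $U$. For $\delta$, let $\mathcal{L}\subset\mathcal{E}$ be the Pl\"ucker line of the Hodge filtration, where $\mathcal{E}$ is a tensor product of exterior powers of $D_\dR(\bL)$. The value at $m$ of the Hilbert function of $Z_\bL$ is the rank of the smallest $\nabla$-stable submodule of $\mathrm{Sym}^m\mathcal{E}\otimes R$ containing $\mathcal{L}^m\otimes R$. This submodule is the completion of the subsheaf of $\mathrm{Sym}^m\mathcal{E}$ generated by $\mathcal{L}^m$ under $\nabla$. That subsheaf is coherent and has a connection, so it is locally free of constant rank.
\end{proof}

We may therefore define $\delta$ and $\rho$ for any $U$ by enlarging $K$.

The de Rham comparison isomorphism identifies $\omega\otimes_KB_\dR$ with the \'etale fiber functor tensored with $B_\dR$. Hence $\omega(\fn(\bL))$ is an algebraic Lie subalgebra of $\End(\omega(\bL))$. Let $N_\bL\subset\GL(\omega(\bL))$ be the connected group with this Lie algebra.

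\begin{prop}\label{prop:orbit}
There is $n\in N_\bL(R)$ with $\Phi_\bL=n\cdot F_\bL$.
\end{prop}

\begin{proof}
Let $\mathcal{T}$ be the Tannakian category generated by $\bL$, and let $\mathcal{T}_0\subset\mathcal{T}$ consist of the objects on which $\pi_1^\geo(U)$ acts trivially. Let $\Pi\to\Pi_0$ be the corresponding surjection of automorphism groups of $\omega$. Extending scalars to $B_\dR$, we see that the identity component of its kernel is $N_\bL$.

The Hodge filtration is an exact tensor filtration on $\omega\otimes R$. By \cite[Thm.~1.3]{Zie}, it is split by a cocharacter $\mu$ of $\Pi_R$. Let $\mu_x$ be the reduction of $\mu$. By rigidity of homomorphisms from tori \cite[Exp.~IX, XI]{SGA3}, we have $\mu=g\mu_xg^{-1}$ for some $g\in\Pi(R)$ reducing to $1$.

Let $P\subset\Pi$ and $P_0\subset\Pi_0$ be the stabilizers of the filtration at $x$. The objects of $\mathcal{T}_0$ are pulled back from $K$, so their filtrations are constant. Thus the image of $g$ lies in $P_0(R)$. The Lie algebras of $P$ and $P_0$ are the non-negative parts for the gradings by $\mu_x$, so $P\to P_0$ is smooth. Hence the image of $g$ lifts to some $h\in P(R)$ reducing to $1$. Take $n=gh^{-1}$.
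\end{proof}

Let $O=M\cdot F$ be the orbit of a filtration $F$ under a group $M$ with Lie algebra $\fm$. Each $z\in O$ induces a filtration $\Fil_z$ on endomorphisms, and by restriction on $\fm$. We have $T_zO=\fm/\Fil^0_z\fm$, and the \emph{horizontal subbundle} is
\[
T^h_zO=\Fil_z^{-1}\fm/\Fil_z^0\fm .
\]
It is $M$-equivariant. It is also the intersection of $TO$ with the horizontal subbundle of the ambient flag variety, and period maps are tangent to the latter. For $O_\bL=N_\bL\cdot F_\bL$, strictness of $D_\dR$ gives
\begin{equation}\label{eq:corank}
\operatorname{rank}(TO_\bL/T^hO_\bL)=\sum_{i\leq-2}h^i(\fn(\bL)).
\end{equation}

\subsection{Passing to the Zariski closure}

\begin{lem}\label{lem:closure}
Let $f\colon U\to T^\an$ be a map to a $K$-variety. Let $S$ be the smooth locus of the Zariski closure of $f(U)$, and put $U^\circ=f^{-1}(S^\an)$. Then $S$ and $U^\circ$ are geometrically connected, and $\Spec\widehat{\calO}_{U,x}\to S$ is dominant for every $x\in U^\circ(K)$. The invariants $\fn$, $\delta$ and $\rho$ are unchanged by restriction to $U^\circ$.
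\end{lem}

\begin{proof}
A smooth connected rigid space is irreducible, and it stays connected when a proper closed analytic subset is removed \cite{Con}. Applied to finite base extensions of $U$, this gives the connectedness assertions. Applied to connected finite \'etale covers, it shows that $\pi_1(U^\circ)\to\pi_1(U)$ is surjective, so $\fn$ is unchanged. For $\delta$ and $\rho$, use Lemma~\ref{lem:independence}. Finally, a closed subvariety through which the formal germ at $x$ factors contains the image of a neighborhood of $x$, hence all of $f(U)$.
\end{proof}

\section{Monodromy and periods of geometric local systems}\label{sec:main}

\begin{setup}\label{setup}
Let $\bH$ be a cohomological local system on a smooth geometrically connected variety $S$, and let $\calH$ be its algebraic Gauss--Manin connection. Let $U$ be smooth and geometrically connected, and let $f\colon U\to S^\an$ have Zariski dense image. After enlarging $K$, fix $x\in U(K)$ and put $s=f(x)$, so that $\omega(f^*\bH)=\calH_s$. Let $G\subset\GL(\calH_s)$ be the connected group with Lie algebra $\omega(f^*\fg(\bH))$. We abbreviate
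\[
F=F_{f^*\bH},\qquad N=N_{f^*\bH}\subset G,\qquad O=N\cdot F,\qquad X=G\cdot F,\qquad Z=Z_{f^*\bH}.
\]
By Proposition~\ref{prop:orbit}, $Z\cap O$ is open and dense in $Z$.
\end{setup}

\subsection{Comparison with complex monodromy}

Let $\Gamma\subset\GL(\calH_s\otimes\C)$ be the identity component of the Zariski closure of the monodromy of $\calH$ on $S(\C)$. It is semisimple \cite[Cor.~4.2.9]{Del71}. So is $\fg(\bH)$, by the comparison between Betti and \'etale cohomology, and hence so is $G$.

\begin{lem}\label{lem:comparison}
We have $G_\C=\Gamma$.
\end{lem}

\begin{proof}
Connected semisimple subgroups of $\GL(\calH_s\otimes\C)$ are determined by their invariants in the tensor powers of $\calH_s\otimes\C$, so it suffices to compare these. Both groups are unchanged by enlarging $K$ and passing to a pointed finite \'etale cover of $S$. We may thus assume that the geometric monodromy has connected Zariski closure.

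Each tensor power of $\bH$ is a sum of Tate twists of K\"unneth summands in the cohomology of a fiber power $Y'\to S$ of $Y$. Let $\overline{Y'}$ be a smooth compactification of $Y'$. By the theorem of the fixed part \cite[Thm.~4.1.1]{Del71}, the monodromy invariants in the Betti cohomology of $Y'_s$ form the image of $H^*(\overline{Y'})$. Therefore the $\Gamma$-invariants form the image of restriction in de Rham cohomology, and the $\fg(\bH)$-invariants form the image of restriction in \'etale cohomology. The functor $D_\dR$ takes the second image to the first, because the $p$-adic comparison isomorphism is functorial. It also takes $\fg(\bH)$-invariants to $G$-invariants.
\end{proof}

The cocharacter $\mu_x$ in the proof of Proposition~\ref{prop:orbit}, formed for $\bH$ on $S^\an$, normalizes $G$. The stabilizer of $F$ in $G$ is therefore parabolic, and $X$ is closed in the flag variety. By the same proposition, the period map of $\bH$ at $s$ takes values in $X$. This period map is computed from the algebraic filtered connection $\calH$, so it is the Taylor series of the holomorphic period map
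\[
\Phi\colon\Omega\longrightarrow X(\C)
\]
on a small ball $\Omega\subset S(\C)$ around $s$. Its composite with the formal germ of $f$ is $\Phi_{f^*\bH}$.

\subsection{Transversality}\label{sec:transversality}

We use the following case of \cite[Thm.~A]{BCFN}. That theorem is stated for sparse groups, and semisimple groups are sparse.

\begin{thm}[Ax--Schanuel]\label{thm:AS}
Let $P\to S_\C$ be a principal bundle under a connected semisimple group $\Gamma$, with a flat algebraic connection whose differential Galois group is $\Gamma$. Let $V\subset P$ be an irreducible subvariety, and let $\calV$ be an irreducible analytic subvariety of the intersection of $V$ with a horizontal leaf. If $\dim V<\dim\calV+\dim\Gamma$, then the projection of $\calV$ is not Zariski dense in $S_\C$.
\end{thm}

\begin{prop}\label{prop:transversality}
In Set-up~\ref{setup}, a general point $z\in Z$ satisfies
\[
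T_zZ+T^h_zX=T_zX .
\]
\end{prop}

\begin{proof}
We work over $\C$. Let $Z^\circ\subset Z$ be a smooth dense open subset on which $TZ+T^hX$ has constant corank $b$ in $TX$, and write $\codim_XZ=a+b$. We must show that $b=0$.

The formal germ of $f$ gives a homomorphism from the ring of holomorphic germs at $s$ to $\C[\![t_1,\dots,t_d]\!]$. Its kernel is a prime ideal containing the ideal of $\Phi^{-1}(Z)$. It therefore contains the ideal of an irreducible component $\calV$ of the germ of $\Phi^{-1}(Z)$ at $s$. By Lemma~\ref{lem:closure}, $\calV$ is Zariski dense in $S_\C$. By the definition of $Z$, the image $\Phi(\calV)$ is Zariski dense in $Z$.

We first show that $\codim_\Omega\calV\geq a+b$. For this we may pass to a finite \'etale cover of $S_\C$ on which the monodromy has connected Zariski closure. The Gauss--Manin connection is regular singular, so its differential Galois group is then $\Gamma$ \cite{Del70}. In the frame bundle $\mathrm{Isom}(\calH_s,\calH)$, let $P$ be the Zariski closure of the horizontal leaf through the identity. It is a principal $\Gamma$-bundle as in Theorem~\ref{thm:AS}. Pulling back the Hodge filtration along a frame defines an equivariant algebraic map $q$ from $P$ to the flag variety, which restricts to $\Phi$ on the leaf. By Lemma~\ref{lem:comparison}, $X$ is a closed $\Gamma$-orbit, so $q$ is a smooth surjection onto $X$. Thus $q^{-1}(Z)$ has pure dimension $\dim S+\dim\Gamma-a-b$. The lift of $\calV$ to the leaf lies in a component of $q^{-1}(Z)$, and Theorem~\ref{thm:AS} gives $\dim\calV\leq\dim S-a-b$.

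Next we show that $\codim_\Omega\calV\leq a$. Choose $w\in\calV$ that lies on no other component of $\Phi^{-1}(Z)$ and satisfies $\Phi(w)\in Z^\circ$. The conormal vectors of $Z^\circ$ that annihilate $T^hX$ form a subbundle of rank $b$. Near $\Phi(w)$ we can therefore generate the ideal of $Z$ by functions $u_1,\dots,u_a,v_1,\dots,v_b$ such that
\[
dv_j(\xi)\in(u_1,\dots,u_a,v_1,\dots,v_b)\qquad\text{for every local section $\xi$ of }T^hX .
\]
Let $\calV'$ be the germ at $w$ cut out by the $a$ functions $u_i\circ\Phi$. Let $\gamma$ be a holomorphic arc in $\calV'$ with $\gamma(0)=w$, and put $y=(v_j\circ\Phi\circ\gamma)_j$. Since $\Phi\circ\gamma$ is horizontal and the $u_i$ vanish on it, $y$ satisfies a linear differential equation $y'=Ay$ with $A$ holomorphic. As $y(0)=0$, we get $y=0$. By curve selection, $\calV'\subset\Phi^{-1}(Z)$. Hence $\calV'$ is the germ of $\calV$ at $w$, and $\calV$ has codimension at most $a$.

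The two inequalities give $b=0$.
\end{proof}

\subsection{The main theorems}\label{sec:proofs}

\begin{thm}\label{thm:monodromy}
In Set-up~\ref{setup}, all weights of $f^*\fg(\bH)/\fn(f^*\bH)$ are $\geq-1$.
\end{thm}

\begin{proof}
For general $z\in Z\cap O$ we have $T_zZ\subset T_zO$. So Proposition~\ref{prop:transversality} gives $T_zO+T^h_zX=T_zX$. Translating by $N$, we obtain the same equality at $F$, which reads
\[
\operatorname{Lie}N+\Fil^{-1}\operatorname{Lie}G=\operatorname{Lie}G .
\]
By strictness of $D_\dR$, this is the assertion.
\end{proof}

The quotient need not vanish: on an ordinary residue disc of a modular curve, $\fn$ is one-dimensional. For large weights, such a drop requires a failure of semisimplicity.

\begin{cor}\label{cor:semisimple}
In Set-up~\ref{setup}, suppose that $\fg(\bH)$ is a simple Lie algebra with a weight $\leq-3$, and that $f^*\bH$ is semisimple. Then the image of $\pi_1^\geo(U)$ is open in the image of $\pi_1^\geo(S)$.
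\end{cor}

\begin{proof}
Write $\fg=f^*\fg(\bH)$ and $\fn=\fn(f^*\bH)$. By Clifford's theorem, $\fn$ is the Lie algebra of a reductive group. The Killing form of $\fg$ is therefore nondegenerate on it, and $\fg=\fn\oplus\fm$ with $\fm=\fn^\perp$. The local system $\fm$ is self-dual, so its weights lie in $[-1,1]$ by Theorem~\ref{thm:monodromy}. Since $[\fn,\fm]\subset\fm$, the sub-local system $\fm+[\fm,\fm]$ is an ideal. Its weights lie in $[-2,2]$, so it is a proper ideal and hence zero. Thus $\fn=\fg$. Finally, a linear Lie algebra whose algebraic hull is semisimple equals that hull. So both images have $p$-adic Lie algebra $\fg$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\bL$ be a geometric local system on a smooth geometrically connected rigid space $U$. Then
\[
\delta(\bL)\geq\rho(\bL)+\sum_{i\leq-2}h^i(\fn(\bL)).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:closure}, we may assume that we are in Set-up~\ref{setup} and that $\bL=\mathbb{A}'/\mathbb{A}$ for sub-local systems $\mathbb{A}\subset\mathbb{A}'\subset f^*\bH$. At a general $z\in Z\cap O$, intersect the equality of Proposition~\ref{prop:transversality} with $T_zO$. Since $T_zZ\subset T_zO$, we obtain
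\begin{equation}\label{eq:transverse-in-orbit}
T_zZ+T_z^hO=T_zO .
\end{equation}

The group $N$ preserves $\omega(\mathbb{A})$ and $\omega(\mathbb{A}')$, and it maps onto $N_\bL$. Taking the induced filtration on $\omega(\bL)$ therefore defines an $N$-equivariant map $r\colon O\to O_\bL$, which is smooth and surjective. An endomorphism that preserves the two subspaces and lowers a filtration by at most one does the same to the induced filtration. So $dr$ maps $T^hO$ into $T^hO_\bL$. By strictness of $D_\dR$ and Proposition~\ref{prop:orbit}, we have $r\circ\Phi_{f^*\bH}=\Phi_\bL$. In particular, $r(Z\cap O)$ is dense in $Z_\bL$. Applying $dr$ to \eqref{eq:transverse-in-orbit}, we find that
\[
TZ_\bL+T^hO_\bL=TO_\bL
\]
at the generic point of $Z_\bL$. At that point, consequently,
\[
\dim Z_\bL=\operatorname{rank}(TZ_\bL\cap T^hO_\bL)+\operatorname{rank}(TO_\bL/T^hO_\bL).
\]
The map $\Phi_\bL$ sends the generic point of $\Spec R$ to that of $Z_\bL$, and it is horizontal. So the first term is at least $\rho(\bL)$. The second term is given by \eqref{eq:corank}.
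\end{proof}

\begin{thm}\label{thm:uniqueness}
For $i=1,2$, let $\bH_i$ be a cohomological local system on $S_i$, and let $f_i\colon U\to S_i^\an$ be an analytic map with $U$ smooth and geometrically connected. Let $S$ be the smooth locus of the Zariski closure of $(f_1,f_2)(U)$. On $S$, put
\[
\fg_i=\fg(\bH_i|_S),\qquad\fg=\fg(\bH_1|_S\oplus\bH_2|_S),\qquad\mathfrak{q}=(\fg_1\oplus\fg_2)/\fg .
\]
If $\bL$ is a subquotient of both $f_1^*\bH_1$ and $f_2^*\bH_2$, then $h^j(\mathfrak{q})\geq h^j(\fn(\bL))$ for all $j\leq-2$.

In particular, suppose that the monodromy of $\bL$ is not minuscule. Then the Betti realizations of $\fg_1$ and $\fg_2$ have a nonzero common direct summand as variations of $\Q$-Hodge structure, and $S$ is not open in $S_1\times S_2$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:closure}, we may assume that $U$ maps to $S^\an$, and we pull everything back to $U$. Put $\fn_i=\fn(f_i^*\bH_i)$ and $\fn=\fn(f_1^*\bH_1\oplus f_2^*\bH_2)\subset\fn_1\oplus\fn_2$. The two surjections $\fn_i\to\fn(\bL)$ agree on $\fn$. Their difference exhibits $\fn(\bL)$ as a quotient of $(\fn_1\oplus\fn_2)/\fn$. Thus $\fn(\bL)$ is a subquotient of the middle term of
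\[
0\longrightarrow\fg/\fn\longrightarrow(\fg_1\oplus\fg_2)/\fn\longrightarrow\mathfrak{q}\longrightarrow0 .
\]
By Theorem~\ref{thm:monodromy}, the left term has no weights $\leq-2$. This proves the inequality.

Under the last hypothesis we get $\mathfrak{q}\neq0$. The Betti realization of a monodromy Lie algebra is the annihilator of the tensors with finite monodromy orbit. By the theorem of the fixed part, it is a polarizable variation of $\Q$-Hodge structure. Since $\fg$ surjects onto $\fg_1$ and onto $\fg_2$, the variation $\mathfrak{q}$ is a quotient of each $\fg_i$. By semisimplicity it is a direct summand of each. If $S$ were open in $S_1\times S_2$, its fundamental group would surject onto the product of those of the relevant components of $S_1$ and $S_2$. We would then have $\mathfrak{q}=0$.
\end{proof}

\section{Crystalline local systems on a polydisc}\label{sec:crystalline}

Let $B$ be the generic fiber of $\Spf\calO_K\langle t_1,\dots,t_d\rangle$, where $d=0$ is allowed. Crystalline local systems on $B$ are understood as in \cite[App.~A]{DLMS} and \cite{GR}. To \emph{shrink} $B$ is to pull back along $t\mapsto p^et$ for some $e\geq1$.

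\subsection{Description by period maps}\label{sec:disc}

\begin{lem}\label{lem:unique}
Let $\bL$ be a crystalline local system on $B$. After shrinking $B$, the period map of $\bL$ at the origin converges on $B$. Moreover, $\bL$ is then determined up to isomorphism by its fiber $\bL_0$ together with this period map.
\end{lem}

\begin{proof}
Modulo $p$, the map $t\mapsto pt$ factors through the origin. So the $F$-isocrystal of the pullback of $\bL$ is constant with value $D_\cris(\bL_0)$, and its Hodge filtration is the period map. A crystalline local system is recovered from its filtered $F$-isocrystal; see \cite[\S~2]{GR}.
\end{proof}

\begin{lem}\label{lem:exist}
Let $D$ be an isocrystal over $k$. Let $F(t)$ be a filtration of $D\otimes_{K_0}\calO_B$ by subbundles that satisfies Griffiths transversality for the trivial connection. Suppose that $(D,F(0))$ is weakly admissible. After shrinking $B$, there is a crystalline local system $\bL$, functorial in these data, such that
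\[
D_\dR(\bL)=(D\otimes\calO_B,d,F(t))
\]
and such that $\bL_y$ is the crystalline representation attached to $(D,F(y))$ for every classical point $y$.
\end{lem}

\begin{proof}
By \cite[Thm.~7.6]{Sch}, $\mathbb{M}=\Fil^0(D\otimes\calO\mathbb{B}_\dR)^{\nabla=0}$ is a $\mathbb{B}_\dR^+$-lattice in $D\otimes\mathbb{B}_\dR$ on the pro-\'etale site of $B$. Over each affinoid perfectoid object, use $\mathbb{M}$ to modify the vector bundle attached to $D$ on the relative Fargues--Fontaine curve. Above a classical point $y$, this is the usual modification attached to $(D,F(y))$. Above the origin it is therefore semistable of slope zero \cite[Ch.~10]{FF}.

The locus where the bundle is semistable of slope zero is open, and on this locus the bundle comes from a $\Q_p$-local system $\bL$ \cite[Thm.~II.2.19, Cor.~II.2.20]{FS}. This local system has a $\Z_p$-lattice near the origin \cite[\S~8.4]{KL}. By construction $\bL\otimes\mathbb{B}_\dR^+=\mathbb{M}$, which identifies $D_\dR(\bL)$, and the classical fibers are as stated. They are crystalline, so $\bL$ is crystalline by the pointwise criterion of Guo and Yang \cite{GY}.
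\end{proof}

\subsection{Weights zero and one}

The next argument is Serre--Tate theory combined with the device, familiar from unitary Shimura varieties at split primes, of adding the dual $p$-divisible group.

\begin{prop}\label{prop:weight-one}
Let $\bL$ be a crystalline local system on $B$ with weights in $\{0,1\}$. Suppose that $D_\cris(\bL_0)$ is the first crystalline cohomology of an abelian variety $A_0$ over $k$, or that $\bL_0$ is supersingular of slope $1/2$. Then $\bL$ is locally geometric at the origin.
\end{prop}

\begin{proof}
In the second case the rank is even, by weak admissibility. After enlarging $k$, the isocrystal is that of a power of a supersingular elliptic curve. So it suffices to treat the first case.

By \cite[Cor.~2.2.6]{Kis}, $\bL_0$ is dual to the rational Tate module of a $p$-divisible group $\calG$ over $\calO_K$. Its special fiber $\calG_k$ is isogenous to $A_0[p^\infty]$. Choose a polarization $\lambda_0$ of $A_0$ and a positive integer $m$ such that $-m$ is a square in $\Q_p$. The form $x^2+my^2$ is split over $\Q_p$. Hence, for the polarization $(\lambda_0,m\lambda_0)$, the group $A_0^2[p^\infty]$ is isogenous to a sum of two isotropic copies of $A_0[p^\infty]$. It follows that $A_0^2$ is isogenous to a polarized abelian variety $(A,\lambda)$ with $A[p^\infty]=\calG_k\times\calG_k^\vee$, on which $\lambda$ induces an integer multiple of the standard alternating pairing.

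Let $\widetilde{\calG}$ be the universal deformation of $\calG_k$. The standard pairing lifts to $\widetilde{\calG}\times\widetilde{\calG}^\vee$. By the Serre--Tate theorem \cite[Thm.~1.2.1]{Katz}, $(A,\lambda)$ lifts to a polarized abelian scheme with this $p$-divisible group. Enlarge $K$ and add a level structure. Restrict to a closed polydisc $B'$ centered at $\calG$ in the generic fiber of the deformation space. We obtain a map from $B'$ to a Siegel modular variety. The dual $\bL'$ of the rational Tate module of $\widetilde{\calG}$ is a direct summand of the pullback of the first cohomology of the universal family. So $\bL'$ is geometric.

The local system $\bL'$ is crystalline, and its filtered $F$-isocrystal is the Dieudonn\'e isocrystal of $\widetilde{\calG}$ \cite[\S~5]{Kim}. Its period map is thus \'etale \cite[Prop.~5.17]{RZ}. After shrinking $B$, there is a map $\psi\colon B\to B'$ preserving the origins such that $\Phi_{\bL'}\circ\psi=\Phi_\bL$. By Lemma~\ref{lem:unique}, $\bL\cong\psi^*\bL'$ after shrinking again.
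\end{proof}

\subsection{Local systems that are nowhere geometric}

\begin{construction}\label{construction}
Let $e\geq2$ be even, let $K=\Q_{p^e}$, and let $m$ be a multiple of $e/2$. Put $D=\bigoplus_{j\in\Z/e}K^n$, with
\[
\varphi(v_0,\dots,v_{e-1})=(p^m\sigma v_{e-1},\sigma v_0,\dots,\sigma v_{e-2}).
\]
Then $\varphi^e=p^m$, so $D$ is supersingular. Letting $a\in K$ act on the $j$th summand by $\sigma^j(a)$ gives an action of $K$ commuting with $\varphi$, which we call the coefficient action.

For each $j$, let $F_j(t)$ be a Griffiths transverse family of filtrations of $K^n$ that is polynomial in one variable $t$. Assume that some $F_j(t)$ is nonconstant. Assume also that each $F_j(0)$ is split by the standard basis $\epsilon_1,\dots,\epsilon_n$, and that the weights of each $\epsilon_i$ in $F_0(0),\dots,F_{e-1}(0)$ add up to $m$.

Put $F(t)=\bigoplus_jF_j(t)$. Weak admissibility can be tested on subobjects stable under the coefficient action \cite[Prop.~3.1.1.5]{BM}. So $(D,F(0))$ is a sum of $n$ weakly admissible objects of rank one over the coefficients. Let $\bL$ be the crystalline local system on a small disc given by Lemma~\ref{lem:exist}.
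\end{construction}

\begin{lem}\label{lem:fiber}
The fiber $\bL_0$ is geometric after a finite extension of $K$.
\end{lem}

\begin{proof}
For $\kappa\in\Z^e$, let $\chi_\kappa$ be the $K$-valued crystalline character defined as above with $n=1$, $m=\sum\kappa_j$ and weights $\kappa_j$. Then $\chi_\kappa\chi_{\kappa'}=\chi_{\kappa+\kappa'}$. If $\kappa\in\{0,1\}^e$ has exactly $e/2$ nonzero entries, then $\chi_\kappa$ is potentially geometric by Proposition~\ref{prop:weight-one} with $d=0$. These vectors generate the group of all $\kappa$ with $\sum\kappa_j\in(e/2)\Z$. The fiber $\bL_0$ is a sum of characters $\chi_\kappa$ with $\kappa$ in this group.
\end{proof}

\begin{prop}\label{prop:criterion}
In Construction~\ref{construction}, suppose that every matrix in $\mathfrak{gl}_n(\overline{K})$ that lies in $\Fil^{-1}_{F_j(t)}$ for all $j$ and all $t$ is diagonal. Suppose also that the families $F_j$ have coefficients in $\Q_p$. Then $\bL$ is not locally geometric at any point.
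\end{prop}

\begin{proof}
Suppose that $\bL$ is geometric on a connected neighborhood $U$ of a $K'$-point $y$, with $K'/K$ finite. Put $\fn=\fn(\bL|_U)$. The period map is polynomial and nonconstant, so $\delta=\rho=1$. By Theorem~\ref{thm:main}, all weights of $\fn$ are $\geq-1$.

The monodromy commutes with the coefficient action. Hence $\mathfrak{d}=D_\cris(\fn_y)$ is a subspace of $\bigoplus_j\mathfrak{gl}_n(K'_0)$. It is stable under Frobenius, which acts by $(A_j)_j\mapsto(\sigma A_{j-1})_j$. The subbundle $D_\dR(\fn)$ is horizontal, so it equals $\mathfrak{d}\otimes\calO_U$. Let $\mathfrak{a}_j\subset\mathfrak{gl}_n$ be the space of matrices lying in $\Fil^{-1}_{F_j(t)}$ for all $t$ near $y$, or equivalently for all $t$. The bound on the weights says that $A_j\in\mathfrak{a}_j$ for all $(A_j)_j\in\mathfrak{d}$. Each $\mathfrak{a}_j$ is defined over $\Q_p$. Applying Frobenius repeatedly, we see that every component of every element of $\mathfrak{d}$ lies in $\bigcap_j\mathfrak{a}_j$, and so is diagonal.

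Endomorphisms in $\Fil^1$ are nilpotent, so $\fn$ has no positive weights. On the other hand, $\mathfrak{d}$ is isoclinic of slope zero, so its weights add up to zero by weak admissibility. Thus all weights of $\fn$ vanish, which means that $N_{\bL|_U}$ fixes $F(y)$. By Proposition~\ref{prop:orbit}, the period map is constant near $y$. This is a contradiction.
\end{proof}

\begin{eg}\label{eg:gap}
Let $c\geq2$, and take $n=2$, $e=2c+2$ and $m=c+1$. For $j\leq3$, let $F_j(t)$ have weights $\{0,w_j\}$ and let $\ell_j$ be its line of weight $w_j$, where
\[
\begin{array}{c|cccc}
j&0&1&2&3\\\hline
w_j&1&1&c&c\\
\ell_j&\langle\epsilon_1+t\epsilon_2\rangle&\langle t\epsilon_1+\epsilon_2\rangle&\langle\epsilon_1\rangle&\langle\epsilon_2\rangle
\end{array}
\]
For $j\geq4$, let $F_j$ be concentrated in weight $0$. The conditions of Construction~\ref{construction} hold. Since $c\geq2$, a matrix in $\Fil^{-1}$ for both $F_2$ and $F_3$ preserves both coordinate axes. So Proposition~\ref{prop:criterion} applies. We obtain a crystalline local system with weights $\{0,1,c\}$ that is nowhere locally geometric.
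\end{eg}

\begin{eg}\label{eg:cubic}
Take $n=3$ and $e=m=2$. Let $F_0(t)$ and $F_1(t)$ have weights $\{0,1,2\}$, and let them be the flags formed by a point and its tangent line on the plane cubics
\[
\gamma_0(t)=(1,t,t^3)\qquad\text{and}\qquad\gamma_1(t)=(t^3,t,1).
\]
A matrix $A=(a_{ij})$ lies in $\Fil^{-1}_{F_0(t)}$ exactly when $\det(\gamma_0,\gamma_0',A\gamma_0)=0$, that is,
\[
2t^3(a_{11}+a_{12}t+a_{13}t^3)-3t^2(a_{21}+a_{22}t+a_{23}t^3)+(a_{31}+a_{32}t+a_{33}t^3)=0 .
\]
If this holds for all $t$, then $A$ is diagonal. So $\bL$ is nowhere locally geometric.

Nevertheless, $\bL_y\cong\bL_0$ for every $y\in\Q_{p^2}$ in the disc. Indeed, $|y|<1$, so the flags $F_0(y)$ and $\sigma^{-1}F_1(y)$ are opposite. Some $g\in\GL_3(\Q_{p^2})$ therefore takes them to $F_0(0)$ and $F_1(0)$. Then $(g,\sigma g)$ is an isomorphism of filtered $\varphi$-modules. Thus all these fibers are potentially geometric by Lemma~\ref{lem:fiber}.
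\end{eg}

\subsection{Classification of the sets of weights}

\begin{thm}\label{thm:dichotomy}
Conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:intro-dichotomy} are equivalent.
\end{thm}

\begin{proof}
Assume (ii), and let $\bL$ be as in (i). Suppose first that no two weights of $\bL$ are consecutive. For each weight $i$ we have $\Fil^{i-1}=\Fil^i$, so Griffiths transversality makes the period map constant. By Lemma~\ref{lem:unique}, $\bL$ is isomorphic near the origin to the constant local system $\bL_0$, which is geometric.

Otherwise, after a Tate twist, the weights of $\bL$ are exactly $0$ and $1$. By weak admissibility, the slope of $\bL_0$ is a half-integer strictly between them. So Proposition~\ref{prop:weight-one} applies.

Conversely, assume that (ii) fails. Condition (i) is invariant under translating $\Sigma$ and under $\Sigma\mapsto1-\Sigma$, by twisting and dualizing. We may therefore assume that $\Sigma\supset\{0,1,c\}$ for some $c\geq2$. Take the local system of Example~\ref{eg:gap}, and extend $K$ as in Lemma~\ref{lem:fiber}. Its fiber at the origin is supersingular and geometric, but it is not locally geometric at any point. So (i) fails.
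\end{proof}

\end{document}
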